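\documentclass[11pt]{article}
\usepackage{fullpage,bm,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\bA{\bm{A}}\def\bB{\bm{B}}\def\bC{\bm{C}}\def\bD{\bm{D}}\def\bE{\bm{E}}
\def\bF{\bm{F}}\def\bG{\bm{G}}\def\bH{\bm{H}}\def\bI{\bm{I}}\def\bL{\bm{L}}
\def\bM{\bm{M}}\def\bN{\bm{N}}\def\bP{\bm{P}}\def\bQ{\bm{Q}}\def\bS{\bm{S}}
\def\bU{\bm{U}}\def\bV{\bm{V}}\def\bX{\bm{X}}\def\bY{\bm{Y}}\def\bZ{\bm{Z}}
\def\be{\bm{e}}\def\bSig{\bm{\Sigma}}
\def\tP{\widetilde{\bm{P}}}\def\tQ{\widetilde{\bm{Q}}}
\def\cH{\mathcal{H}}\def\cT{\mathcal{T}}\def\PT{\mathcal{P}_{\widetilde{T}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Trim}{Trim}

\begin{document}

\title{A Short Convergence Proof for Accelerated Alternating Projections\\ in Robust Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
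\maketitle

\begin{abstract}
Cai, Cai and Wei proved that accelerated alternating projections recovers a low rank matrix $\bL$ and a sparse matrix $\bS$ from $\bD=\bL+\bS$ at a linear rate. We give a short, self-contained proof of their guarantee. Its main step is an entrywise bound for the truncated SVD, which we read off from a four-term identity, with no power series and no perturbation theory for eigenvectors. The same bound handles both the iteration and the initialization. The algorithm, its parameters and the conclusions are unchanged. The proof applies directly to rectangular matrices, and it needs only $\alpha\leq 1/(2500\mu r^2\kappa^2)$, a weaker condition on the corruption level than the original one.
\end{abstract}

\section{Introduction}
In robust principal component analysis (RPCA) one observes $\bD=\bL+\bS$, where $\bL$ has low rank and $\bS$ is sparse, and asks for the two summands. In a surveillance video, for instance, they are the background and the moving objects. Convex programming solves the problem exactly under suitable conditions \cite{CLMW,CSPW}, but it is costly for large matrices. Netrapalli et al.\ \cite{NNSAJ} showed that one may instead alternate between a truncated singular value decomposition (SVD) and entrywise hard thresholding. Cai, Cai and Wei \cite{CCW} made the SVD cheap by preceding it with a projection onto a tangent space of the rank-$r$ matrices. They called the method accelerated alternating projections (AccAltProj) and proved that it converges linearly.

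The difficulty in the analysis is a mismatch of norms. The truncated SVD is naturally controlled in the spectral norm, whereas thresholding needs control of every entry. In \cite{CCW}, as in \cite{NNSAJ}, the gap is closed by expanding eigenvectors in Neumann series and bounding all powers of the perturbation. This is done once for the iteration and again for the initialization.

This paper has two contributions. The first is a proof in which both expansions are replaced by the following observation. If $\bH$ is the rank-$r$ truncated SVD of $\bL+\bZ$ and $\bG$ is the pseudoinverse of $\bH$, then
\[
\bH=(\bL+\bZ)\,\bG\,(\bL+\bZ).
\]
After multiplying out, every term begins and ends with $\bL$ or $\bZ$. The entries of $\bH-\bL$ are therefore governed by the rows and columns of these two matrices, and the singular vectors of $\bH$ never have to be examined. The second contribution is a by-product: the guarantee holds under a weaker sparsity condition and without symmetry.

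\subsection{Assumptions}
We use the incoherence condition of \cite{CR} and the deterministic sparsity model of \cite{NNSAJ,CCW}.

\paragraph*{A1}
\textit{The matrix $\bL\in\R^{m\times n}$ has rank $r$, and for some $\mu\geq1$ its compact SVD $\bL=\bU\bSig\bV^T$ satisfies
\[
\max_i\|\be_i^T\bU\|_2\leq a:=\sqrt{\frac{\mu r}{m}},\qquad
\max_j\|\be_j^T\bV\|_2\leq b:=\sqrt{\frac{\mu r}{n}}.
\]}

\paragraph*{A2}
\textit{The support $\Omega$ of $\bS\in\R^{m\times n}$ meets every row in at most $\alpha n$ positions and every column in at most $\alpha m$ positions. With $\kappa$ the condition number of $\bL$,
\begin{equation}\label{eq:alpha}
\alpha\leq\frac{1}{2500\,\mu r^2\kappa^2}.
\end{equation}}

In place of \eqref{eq:alpha}, it is assumed in \cite{CCW} that
\begin{equation}\label{eq:alpha-old}
\alpha\leq c\,\min\left\{\frac{1}{\mu r^2\kappa^3},\frac{1}{\mu^{1.5}r^2\kappa},\frac{1}{\mu^2r^2}\right\}
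\end{equation}
for an unspecified small constant $c$. This implies \eqref{eq:alpha} once $c\leq1/2500$. Nothing is lost in the constant either. The proof in \cite{CCW} requires $2048\,\alpha\mu r^2\kappa^3\leq\gamma-1/\sqrt{12}$ for a rate $\gamma<1$, and this already forces \eqref{eq:alpha}.

\subsection{Organization and Notation of the Paper}
Section~\ref{sec:algo} recalls the algorithm, Section~\ref{sec:guarantee} states the guarantee, and Section~\ref{sec:related} compares our argument with earlier ones. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} closes with a variant and some questions.

We write $\|\cdot\|_2$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_\infty$ for the largest absolute value of an entry. The canonical basis vectors are $\be_i$. The singular values of $\bX$ are $\sigma_1(\bX)\geq\sigma_2(\bX)\geq\cdots$, extended by zeros, and $\bX^+$ is its Moore--Penrose pseudoinverse. We abbreviate $\sigma_i^L=\sigma_i(\bL)$ and $\sigma_i^D=\sigma_i(\bD)$, so that $\kappa=\sigma_1^L/\sigma_r^L$. Finally,
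\[
\bP=\bU\bU^T=\bL\bL^+\qquad\text{and}\qquad\bQ=\bV\bV^T=\bL^+\bL
\]
are the orthogonal projectors onto the column and row spaces of $\bL$. Thus $\bL=\bP\bL=\bL\bQ$, and A1 says that $\|\be_i^T\bP\|_2\leq a$ and $\|\bQ\be_j\|_2\leq b$.

\section{Algorithm and Theoretical Results}
We describe AccAltProj for $m\times n$ matrices. For $m=n$ it is exactly the method of \cite{CCW}. The stopping rule plays no role and is omitted.

\subsection{The Algorithm}\label{sec:algo}
The algorithm is built from four operations.
\begin{itemize}
\item $\cH_r(\bX)$ is the SVD of $\bX$ truncated to its $r$ leading terms.
\item $\cT_\zeta(\bX)$ sets to zero the entries of $\bX$ of absolute value at most $\zeta$.
\item For a rank-$r$ matrix with compact SVD $\bX=\bU_X\bSig_X\bV_X^T$, we put $\Trim(\bX)=\bA\bSig_X\bB^T$. Here $\bA$ comes from $\bU_X$ by rescaling every row longer than $a$ to length $a$, and $\bB$ comes from $\bV_X$ in the same way with $b$.
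\item If $\tP$ and $\tQ$ are the orthogonal projectors onto the column and row spaces of a rank-$r$ matrix, the projection onto the tangent space $\widetilde T$ at that matrix is
\begin{equation}\label{eq:PT}
\PT(\bX)=\bX-(\bI-\tP)\bX(\bI-\tQ)=\bX\tQ+\tP\bX(\bI-\tQ).
\end{equation}
\end{itemize}

\paragraph*{Iteration.} Fix parameters $\beta$ and $\gamma$. Given $(\bL_k,\bS_k)$, let $\widetilde T$ be the tangent space at $\Trim(\bL_k)$ and compute
\begin{equation}\label{eq:iter}
\begin{aligned}
\bM_k&=\PT(\bD-\bS_k), &\qquad \bL_{k+1}&=\cH_r(\bM_k),\\
\zeta_{k+1}&=\beta\bigl(\sigma_{r+1}(\bM_k)+\gamma^{k+1}\sigma_1(\bM_k)\bigr), & \bS_{k+1}&=\cT_{\zeta_{k+1}}(\bD-\bL_{k+1}).
\end{aligned}
\end{equation}

\paragraph*{Initialization.} With a further parameter $\beta_{init}$, compute
\begin{equation}\label{eq:init}
\begin{gathered}
\zeta_{-1}=\beta_{init}\,\sigma_1^D,\qquad \bS_{-1}=\cT_{\zeta_{-1}}(\bD),\qquad \bL_0=\cH_r(\bD-\bS_{-1}),\\
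\zeta_0=\beta\,\sigma_1(\bD-\bS_{-1}),\qquad \bS_0=\cT_{\zeta_0}(\bD-\bL_0).
\end{gathered}
\end{equation}

\subsection{Theoretical Guarantee}\label{sec:guarantee}
The guarantee has two parts. The first concerns the iteration started near the solution.

\begin{theorem}[Local Convergence]\label{thm:local}
Assume A1 and A2, and take $\beta=\frac{\mu r}{2\sqrt{mn}}$ and $\gamma\in\bigl(\frac{1}{\sqrt{12}},1\bigr)$. Run \eqref{eq:iter} from any rank-$r$ matrix $\bL_0$ and any matrix $\bS_0$. If
\begin{equation}\label{eq:invariant}
\|\bL-\bL_k\|_2\leq8\alpha\mu r\gamma^k\sigma_1^L,\qquad
\|\bS-\bS_k\|_\infty\leq\frac{\mu r}{\sqrt{mn}}\gamma^k\sigma_1^L,\qquad
\supp(\bS_k)\subset\Omega
\end{equation}
holds for $k=0$, then it holds for every $k\geq0$.
\end{theorem}

The second part supplies such a starting point.

\begin{theorem}[Initialization]\label{thm:init}
Assume A1 and A2, and take $\beta=\frac{\mu r}{2\sqrt{mn}}$ and
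$\frac{\mu r\sigma_1^L}{\sqrt{mn}\,\sigma_1^D}\leq\beta_{init}\leq\frac{3\mu r\sigma_1^L}{\sqrt{mn}\,\sigma_1^D}$.
Then \eqref{eq:init} produces a rank-$r$ matrix $\bL_0$ and a matrix $\bS_0$ that satisfy \eqref{eq:invariant} with $k=0$.
\end{theorem}

Together the theorems give exact recovery at a linear rate. For symmetric $n\times n$ matrices they contain Theorems 2.1 and 2.2 of \cite{CCW}; we use the numbering of the arXiv version throughout. The constant in \eqref{eq:alpha} is the same for every admissible $\gamma$.

\subsection{Related Work}\label{sec:related}
The original proof \cite{CCW} follows \cite{NNSAJ} and uses thirteen lemmas. Besides the two series expansions, it needs two inductive bounds on matrix powers, an entrywise bound for $\PT$ on sparse matrices, the sharp bound $\sqrt{4/3}$ for $\PT$ in the spectral norm, and a trimming lemma quoted from \cite{WCCL20}. None of these is used here.

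Later analyses treat structured variants without the trim step. Cai, Cai, Wang and Yin \cite{CCWY} adapt the argument of \cite{CCW} to Hankel matrices. The closest work to ours is that of Deng and Wang \cite{DW} on robust multidimensional scaling, which already avoids power series. They align the computed eigenvectors with the true ones by an optimal rotation, propagate a row-wise bound on the difference, and convert it into an entrywise bound with perturbation lemmas of Ding and Chen \cite{DC}. They also quote two tangent space lemmas from \cite{CCW}. Both \cite{CCWY} and \cite{DW} carry a row-wise hypothesis on the singular vectors through the induction, whereas Theorem~\ref{thm:local} asks only that $\bL_0$ be close to $\bL$ in the spectral norm. Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[ht]
\centering\small
\caption{Three analyses of alternating projections with a tangent space step.}\label{tab:compare}
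\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|}
\hline
 & Cai, Cai and Wei \cite{CCW} & Deng and Wang \cite{DW} & This paper\\
\hline\hline
Matrices in the proof & symmetric & positive semidefinite & rectangular\\
Trim step & yes & no & yes\\
Entrywise bound from & double power series & aligned eigenvectors & one identity\\
That argument is run & twice & twice & once\\
Tolerance of $\alpha$ & \eqref{eq:alpha-old} & $O(1/(\mu r\kappa^2))$ & $O(1/(\mu r^2\kappa^2))$\\
\hline
\end{tabular}
\end{table}

Several of our ingredients are borrowed. The induction on \eqref{eq:invariant}, and the plan of bounding the spectral and row norms of $\bM_k-\bL$, are from \cite{CCW}. Lemma~\ref{lem:sparse} is essentially in \cite{NNSAJ}. The nearest point argument in Lemma~\ref{lem:trim} is the usual way to treat trimming \cite{CW,WCCL20}. The projector estimate there, and the second order bound on $\bL-\PT(\bL)$, are variants of those in \cite{WCCL16}. The comparison matrix in Lemma~\ref{lem:tangent} expresses the familiar fact that a tangent step leaves the rank-$r$ manifold only to second order; see \cite{AO}. Cai, Lu and You \cite{CLY} combine spectral, row, column and entrywise errors in a single norm for matrix completion, and our definition \eqref{eq:small} is a similar device. Products with a pseudoinverse in the middle are standard in the study of retractions and CUR decompositions \cite{AO,HH}. What we add is the use of such a product for the truncated SVD itself (Lemma~\ref{lem:svd}), and the resulting short route to both theorems.

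\section{Proofs}\label{sec:proofs}
Multiplying $\bL$, $\bS$ and the starting point by a positive number multiplies all iterates and thresholds by that number. We therefore assume
\[
\sigma_1^L=1,\qquad\text{so that}\qquad \sigma_r^L=1/\kappa\quad\text{and}\quad\|\bL^+\|_2=\kappa .
\]
Note that $\mu r/\sqrt{mn}=ab$ and $\beta=ab/2$. Put $\eta=\sqrt{\alpha\mu r}$. Condition \eqref{eq:alpha} reads
\begin{equation}\label{eq:eta}
\sqrt r\,\kappa\eta\leq\tfrac1{50},\qquad\text{and in particular}\qquad \eta\leq\tfrac1{50},\quad\kappa\eta^2\leq\tfrac1{2500}.
\end{equation}
Call a matrix $\bZ\in\R^{m\times n}$ \emph{$s$-small} if
\begin{equation}\label{eq:small}
\|\bZ\|_2\leq\eta^2s,\qquad\|\be_i^T\bZ\|_2\leq a\eta s,\qquad\|\bZ\be_j\|_2\leq b\eta s\qquad\text{for all }i,j.
\end{equation}

We quote only two textbook facts \cite{SS}. One is that orthogonal projectors $\bm\Pi,\bm\Pi'$ of equal rank satisfy
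\begin{equation}\label{eq:proj}
\|\bm\Pi-\bm\Pi'\|_2=\|(\bI-\bm\Pi')\bm\Pi\|_2 .
\end{equation}
The other is Weyl's inequality $|\sigma_i(\bX)-\sigma_i(\bY)|\leq\|\bX-\bY\|_2$. Since $\|\bM-\cH_r(\bM)\|_2=\sigma_{r+1}(\bM)$ and $\sigma_{r+1}^L=0$, it gives for every $\bM$
\begin{equation}\label{eq:spec}
\|\cH_r(\bM)-\bL\|_2\leq\|\bM-\bL\|_2+\sigma_{r+1}(\bM)\leq2\|\bM-\bL\|_2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:local}}
We prove one lemma for each of the four operations. They fit together as follows.
\begin{itemize}
\item The error $\bS-\bS_k$ is small in the sense of \eqref{eq:small} (Lemma~\ref{lem:sparse}(a)), and hence so is $\bM_k-\bL$ (Lemmas~\ref{lem:trim} and~\ref{lem:tangent}).
\item Then $\bL_{k+1}$ is entrywise close to $\bL$ (Lemma~\ref{lem:svd}), so thresholding improves the estimate of $\bS$ (Lemma~\ref{lem:sparse}(b)).
\end{itemize}

\begin{lemma}[Thresholding]\label{lem:sparse}
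\textnormal{(a)} If $\supp(\bE)\subset\Omega$ and $\|\bE\|_\infty\leq abs$, then $\bE$ is $s$-small.

\noindent\textnormal{(b)} If $\|\bL-\bX\|_\infty\leq\zeta$, then $\bS'=\cT_\zeta(\bD-\bX)$ is supported in $\Omega$ and $\|\bS-\bS'\|_\infty\leq\zeta+\|\bL-\bX\|_\infty$.
\end{lemma}
\begin{proof}
(a) A row of $\bE$ has norm at most $\sqrt{\alpha n}\,abs=a\eta s$, and a column has norm at most $\sqrt{\alpha m}\,abs=b\eta s$. For unit vectors $\bm x,\bm y$, the Cauchy--Schwarz inequality gives
\[
|\bm x^T\bE\bm y|\leq abs\sum_{(i,j)\in\Omega}|x_i||y_j|\leq abs\,\sqrt{\alpha n}\,\sqrt{\alpha m}=\eta^2s.
\]
(b) We have $\bD-\bX=\bS+(\bL-\bX)$. Outside $\Omega$ its entries have absolute value at most $\zeta$, so they are set to zero. The bound holds because $\cT_\zeta$ moves no entry by more than $\zeta$.
\end{proof}

The next lemma is the one that replaces the series expansions.

\begin{lemma}[Truncated SVD]\label{lem:svd}
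If $\bZ$ is $s$-small with $s\leq4$, then $\bH=\cH_r(\bL+\bZ)$ has rank $r$ and
\[
\|\bH-\bL\|_\infty\leq abs/18 .
\]
\end{lemma}
\begin{proof}
Put $\bM=\bL+\bZ$, $\bG=\bH^+$ and $\delta=\eta^2s$. By \eqref{eq:eta} we have $\|\bZ\|_2\leq\delta\leq\frac1{5\kappa}$, so $\sigma_r(\bM)\geq\frac4{5\kappa}$. Hence $\bH$ has rank $r$, $\|\bG\|_2\leq\frac54\kappa$, and $\|\bZ\|_2\|\bG\|_2\leq\frac14$. The SVD of $\bM$ shows that $\bM\bG$ and $\bG\bM$ are orthogonal projectors and that $\bH=\bM\bG\bM$. As $\bL=\bM-\bZ$, the first fact gives $\|\bL\bG\|_2,\|\bG\bL\|_2\leq\frac54$. The second gives
\begin{equation}\label{eq:identity}
\bH-\bL=\bY+\bZ\bG\bL+\bL\bG\bZ+\bZ\bG\bZ,\qquad\text{where }\bY=\bL\bG\bL-\bL .
\end{equation}
We use this identity twice. First, $\|\bH-\bL\|_2\leq2\delta$ by \eqref{eq:spec}, so solving for $\bY$ yields
\[
\|\bY\|_2\leq2\delta+\tfrac54\delta+\tfrac54\delta+\tfrac14\delta\leq5\delta .
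\]
Second, since $\bL=\bP\bL=\bL\bQ$, the $(i,j)$ entry of \eqref{eq:identity} equals
\[
(\be_i^T\bP)\,\bY\,(\bQ\be_j)+(\be_i^T\bZ)\,\bG\bL\,(\bQ\be_j)+(\be_i^T\bP)\,\bL\bG\,(\bZ\be_j)+(\be_i^T\bZ)\,\bG\,(\bZ\be_j).
\]
The vectors in parentheses are bounded by A1 and \eqref{eq:small}. Using $s\leq4$ and then \eqref{eq:eta}, we obtain
\[
\|\bH-\bL\|_\infty\leq abs\left(5\eta^2+\tfrac54\eta+\tfrac54\eta+5\kappa\eta^2\right)\leq0.054\,abs\leq abs/18.\qedhere
\]
\end{proof}

In the two remaining lemmas, $0<t\leq1$ and $\theta=\eta t/3$.

\begin{lemma}[Trim]\label{lem:trim}
If $\bX$ has rank $r$ and $\|\bL-\bX\|_2\leq8\eta^2t$, then $\Trim(\bX)$ has rank $r$, and the projectors $\tP,\tQ$ onto its column and row spaces satisfy, for all $i,j$,
\begin{equation}\label{eq:trim}
\|\tP-\bP\|_2\leq\theta,\qquad\|\tQ-\bQ\|_2\leq\theta,\qquad\|\be_i^T\tP\|_2\leq2a,\qquad\|\tQ\be_j\|_2\leq2b .
\end{equation}
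\end{lemma}
\begin{proof}
Let $\bU_X,\bA,\bB$ be as in the definition of $\Trim$, and let $\bP_X=\bU_X\bU_X^T$. Since $(\bI-\bP_X)\bX=\bm0$, \eqref{eq:proj} and \eqref{eq:eta} give
\begin{equation}\label{eq:angle}
\|\bP-\bP_X\|_2=\|(\bI-\bP_X)(\bL-\bX)\bL^+\|_2\leq8\kappa\eta^2t\leq\frac{\theta}{2\sqrt r}.
\end{equation}
Each row of $\bA$ is the point of the ball $\{\|\bm x\|_2\leq a\}$ nearest to the corresponding row of $\bU_X$. The rows of $\bP\bU_X$ lie in this ball by A1. Therefore
\[
\|\bA-\bU_X\|_2\leq\|\bA-\bU_X\|_F\leq\|\bP\bU_X-\bU_X\|_F=\|(\bP-\bP_X)\bU_X\|_F\leq\theta/2 .
\]
Thus $\sigma_r(\bA)\geq1-\theta/2\geq\frac12$, and likewise $\sigma_r(\bB)\geq\frac12$. So $\Trim(\bX)$ has rank $r$, and $\tP=\bA\bA^+$ has rows of norm at most $a\|\bA^+\|_2\leq2a$. By \eqref{eq:proj} again,
\[
\|\tP-\bP_X\|_2=\|(\bI-\tP)(\bU_X-\bA)\|_2\leq\theta/2,
\]
and adding \eqref{eq:angle} gives $\|\tP-\bP\|_2\leq\theta$. Transposing gives the bounds for $\tQ$.
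\end{proof}

\begin{lemma}[Tangent projection]\label{lem:tangent}
Let $\tP,\tQ$ satisfy \eqref{eq:trim}, let $\bE$ be $t$-small, and put $\bM=\PT(\bL+\bE)$. Then $\bM-\bL$ is $2.15t$-small and $\sigma_{r+1}(\bM)\leq0.15\eta^2t$.
\end{lemma}
\begin{proof}
Set $\bF=\bE(\bI-\tQ)$ and $\bC=(\bI-\tP)\bL(\bI-\tQ)=(\bP-\tP)\bL(\bQ-\tQ)$. Then $\|\bF\|_2\leq\eta^2t$, $\|\bC\|_2\leq\theta^2$ and $\|\be_i^T\bC\|_2\leq3a\theta$. By \eqref{eq:PT},
\[
\bM-\bL=\bE\tQ+\tP\bF-\bC .
\]
Consequently
\[
\|\bM-\bL\|_2\leq2\eta^2t+\theta^2\leq2.15\eta^2t,\qquad
\|\be_i^T(\bM-\bL)\|_2\leq a\eta t+2a\eta^2t+3a\theta\leq2.15a\eta t,
\]
and the bound for the columns follows by transposing. Next, the matrix
\[
\bN=(\bL+\bE)\bL^+(\bL+\bF)=\bL+\bE\bQ+\bP\bF+\bE\bL^+\bF
\]
has rank at most $r$, and $\bM-\bN=\bE(\tQ-\bQ)+(\tP-\bP)\bF-\bC-\bE\bL^+\bF$. By Weyl's inequality and \eqref{eq:eta},
\[
\sigma_{r+1}(\bM)\leq\|\bM-\bN\|_2\leq2\theta\eta^2t+\theta^2+\kappa\eta^4t^2\leq\left(\tfrac23\eta+\tfrac19+\kappa\eta^2\right)\eta^2t\leq0.15\eta^2t.\qedhere
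\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We show by induction that $\bL_k$ has rank $r$ and that \eqref{eq:invariant} holds.

\noindent\textbf{Base Case:} For $k=0$ this is the hypothesis.

\noindent\textbf{Induction Step:} Suppose the claim holds for $k$, and put $t=\gamma^k$ and $h=ab\gamma^{k+1}$. We have $\bD-\bS_k=\bL+\bE$, where $\bE=\bS-\bS_k$ is $t$-small by Lemma~\ref{lem:sparse}(a). Lemma~\ref{lem:trim} applies to $\bL_k$, so Lemma~\ref{lem:tangent} applies to $\bM_k$. Since $8\gamma>8/\sqrt{12}>2.3$, \eqref{eq:spec} gives
\begin{equation}\label{eq:step}
\|\bL-\bL_{k+1}\|_2\leq\|\bM_k-\bL\|_2+\sigma_{r+1}(\bM_k)\leq2.3\eta^2t\leq8\eta^2\gamma^{k+1}.
\end{equation}
This is the first bound in \eqref{eq:invariant} for $k+1$. By Lemma~\ref{lem:svd} with $s=2.15t\leq8\gamma^{k+1}$, the matrix $\bL_{k+1}$ has rank $r$ and
\[
\|\bL-\bL_{k+1}\|_\infty\leq\tfrac49h .
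\]
Moreover $|\sigma_1(\bM_k)-1|\leq\|\bM_k-\bL\|_2$, so \eqref{eq:step} also gives
\[
\left|\zeta_{k+1}-\tfrac12h\right|\leq\tfrac{ab}2\bigl(\sigma_{r+1}(\bM_k)+\|\bM_k-\bL\|_2\bigr)\leq4\eta^2h\leq\tfrac1{18}h .
\]
Hence $\frac49h\leq\zeta_{k+1}\leq\frac59h$. Lemma~\ref{lem:sparse}(b) now yields $\supp(\bS_{k+1})\subset\Omega$ and $\|\bS-\bS_{k+1}\|_\infty\leq h$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:init}}
No further lemma is needed.

\begin{proof}[Proof of Theorem \ref{thm:init}]
By A1 we have $\|\bL\|_\infty\leq ab$, and the choice of $\beta_{init}$ means that $ab\leq\zeta_{-1}\leq3ab$. By Lemma~\ref{lem:sparse}(b) with $\bX=\bm0$, the matrix $\bE=\bS-\bS_{-1}$ is supported in $\Omega$ and $\|\bE\|_\infty\leq4ab$. So $\bE$ is $4$-small by Lemma~\ref{lem:sparse}(a). Since $\bL_0=\cH_r(\bL+\bE)$, \eqref{eq:spec} and Lemma~\ref{lem:svd} show that $\bL_0$ has rank $r$ and
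\[
\|\bL-\bL_0\|_2\leq8\eta^2,\qquad\|\bL-\bL_0\|_\infty\leq\tfrac29ab .
\]
Finally, $|\sigma_1(\bL+\bE)-1|\leq4\eta^2$ gives $\frac49ab\leq\zeta_0\leq\frac59ab$. By Lemma~\ref{lem:sparse}(b), $\supp(\bS_0)\subset\Omega$ and $\|\bS-\bS_0\|_\infty\leq ab$.
\end{proof}

\section{Discussion and Future Direction}\label{sec:discussion}
We have derived the recovery guarantee of AccAltProj from four elementary lemmas, with the identity \eqref{eq:identity} in place of all eigenvector estimates.

The same proof covers the algorithm without the trim step, when it is started from \eqref{eq:init}. In that case $\alpha\leq1/(2500\mu r\kappa^2)$ suffices, which is the order obtained in \cite{DW} for multidimensional scaling. Indeed, the factor $\sqrt r$ in \eqref{eq:eta} was used only in Lemma~\ref{lem:trim}, so it is enough to check \eqref{eq:trim} for the projectors of $\bL_k$ itself, assuming $\kappa\eta\leq\frac1{50}$. The first inequality in \eqref{eq:angle} gives $\|\tP-\bP\|_2\leq8\kappa\eta^2t\leq\theta$. By the initialization or the preceding step, $\bL_k=\cH_r(\bL+\bZ)$ with a $4$-small $\bZ$. In the notation of Lemma~\ref{lem:svd}, $\tP=\bP\bL\bG+\bZ\bG$ then has rows of norm at most $\frac54a+5\kappa\eta a\leq2a$. The bounds for $\tQ$ follow by transposing.

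We leave two questions open. One is whether the extra factor of $r$ can also be removed when the trim step is kept. The other is how far the dependence on $\kappa$ can be reduced for a method that works at a fixed rank, given that the stagewise method of \cite{NNSAJ} has none.

\end{document}
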